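\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\aut}{\on{Aut}}
\newcommand{\spec}{\on{Spec}}
\newcommand{\uisom}{\underline{\on{Isom}}}
\newcommand{\HH}{\on{H}}
\newcommand{\ZZ}{\on{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
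\newcommand{\hz}{\widehat{\mathbb{Z}}}
\newcommand{\s}{\subseteq}
\newcommand{\SC}[1]{\textup{(SC$_{#1}$)}}

\title{The section conjecture implies its categorical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck asserted that being anabelian is a geometric property and that the section conjecture implies the hom conjecture. Bresciani proved both assertions for a categorical strengthening of the section conjecture, called printability, and left open whether the first one holds for the original conjecture. We prove that, for every smooth, proper DM stack over a field $k$ finitely generated over $\Q$, the original conjecture over all finitely generated extensions of $k$ is equivalent to printability. Moreover, it is enough to assume it over the finite extensions of $k(t_1,t_2)$, and one variable is enough for $K(\pi,1)$ varieties and for varieties with linear fundamental group. The hom conjecture then follows for seminormal sources, and seminormality cannot be weakened.
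\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two versions of the section conjecture}

Let $k$ be a field finitely generated over $\Q$, and $X$ a smooth, proper, geometrically connected Deligne--Mumford stack over $k$. Let $\pi:X\to\Pi_{X}$ be its \'etale fundamental gerbe \cite{bv15}. For an extension $K/k$, the isomorphism classes of the groupoid $\Pi_X(K)$ are the conjugacy classes of sections of $\pi_1(X_K)\to\Gamma_K$, where $\Gamma_K$ is the absolute Galois group. The automorphism group of a section is its centralizer in the geometric fundamental group.

\begin{definition*}
We say that $X$ \emph{satisfies the section conjecture over $K$} if
\[X(K)\to\Pi_X(K)\]
is bijective on isomorphism classes. Following Bresciani \cite{bre21}, we say that $X$ is \emph{printable} (resp.\ \emph{fff}) if this functor is an equivalence (resp.\ fully faithful) for every finitely generated extension $K/k$.
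\end{definition*}

For varieties, the first condition is the one in Grothendieck's letter to Faltings \cite{gro97}. The letter claims that being anabelian depends only on the geometry of $X$. It also claims that the section conjecture implies the \emph{hom conjecture}, which describes the morphisms $T\to X$ from a smooth variety in terms of fundamental groups. Bresciani established both claims for printability \cite[Theorems A and C]{bre21}.

Printability asks for two things which Grothendieck's statement does not. The first is control on centralizers. This is needed in all the descent arguments, and in \cite[\S 1.3]{bre21} it is left open, even for schemes, whether geometric invariance survives without it. Centralizers are known to be trivial for hyperbolic curves \cite[Proposition 104]{sti13}. For a general $X$ they were under control only after assuming the conjecture for all finite \'etale covers of $X$ as well \cite[Proposition 3.1]{bre21}. The second is the conjecture over fields of arbitrarily large transcendence degree: to treat morphisms $T\to X$, one assumes it over $k(T)$.

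We remove the first requirement, and we reduce the second one to transcendence degree two.

\subsection{Results of the paper}

Let $k$ and $X$ be as above. Our first result is that the categorical structure is automatic.

\begin{TA}[\ref{main}]
If $X$ satisfies the section conjecture over every finite extension $K/k$, then $X(K)\to\Pi_X(K)$ is an equivalence of categories for every such $K$, and $X$ is fff.
\end{TA}

Nothing is assumed about the fundamental group. The idea is that a centralizer with an infinite Sylow $p$-subgroup produces uncountably many sections, because $\Gamma_{\Q(i)}$ has a non-abelian free pro-$p$ quotient. For varieties, it is the \emph{surjectivity} part of the conjecture which kills the centralizers, see Corollary~\ref{surj} and Example~\ref{enriques}.

Theorem A answers Bresciani's question over the fields for which the conjecture is formulated.

\begin{TB}[\ref{geom}]
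The stack $X$ satisfies the section conjecture over every finitely generated extension of $k$ if and only if it is printable. In particular, if $k\s\C$, this property depends only on $X_\C$.

The validity of the section conjecture over every finite extension of the base field is invariant under finite extensions of $k$ and under geometrically connected finite \'etale covers.
\end{TB}

We then bound the transcendence degree of the fields which have to be tested. The bound does not depend on the dimension of $X$.

\begin{TC}[\ref{two}]
If $X$ satisfies the section conjecture over every finite extension of $k(t_1,t_2)$, then $X$ is printable.

Suppose that $Y\to X_{\bar k}$ is a finite \'etale cover with $Y$ a variety.
\begin{enumerate}[(a)]
\item If $Y$ has a finite morphism to a projective $K(\pi,1)$ variety, or if the topological fundamental group of $Y$ is linear, we can replace $k(t_1,t_2)$ with $k(t)$.
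\item If $Y$ has a finite morphism to an abelian variety, we can replace $k(t_1,t_2)$ with $k$.
\end{enumerate}
\end{TC}

Reductions of this kind have been studied for curves. Sa\"idi \cite{sai16} reduced the conjecture to number fields for curves defined over $\bar\Q$, and for all curves under a finiteness conjecture for Shafarevich--Tate groups. Bresciani \cite{bre19} enlarged the unconditional class. He also obtained the full reduction from the weak Bombieri--Lang conjecture, with an argument valid for any variety whose subvarieties are all of general type. Part (b) is proved by their method and is included for completeness. The rest of Theorem C relies on a different argument, which uses no Diophantine conjecture.

Finally, we determine for which sources the hom conjecture follows. Normal schemes are treated in \cite[Theorem C]{bre21}, and \cite[Remark 9.2]{bre21} shows that a cusp is an obstruction.

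\begin{TD}[\ref{semi}]
Let $X$ be printable. Let $T$ be a locally noetherian $k$-scheme with finite normalization and with residue fields finitely generated over $k$. If $T$ is seminormal, then $X(T)\to\Pi_X(T)$ is an equivalence. Conversely, if $\dim X>0$ and $X(T')\to\Pi_X(T')$ is an equivalence for every \'etale $T'\to T$, then $T$ is seminormal.
\end{TD}

In classical terms, suppose that a smooth, proper variety $X$ satisfies the section conjecture over the finite extensions of $k(t_1,t_2)$. Then, for every geometrically connected, seminormal $T$ of finite type over $k$, the morphisms $T\to X$ correspond bijectively to the homomorphisms $\pi_1(T)\to\pi_1(X)$ over $\Gamma_k$, up to conjugation by $\pi_1(X_{\bar k})$.

One would like to replace $k(t_1,t_2)$ with $k$ for every $X$. We do not prove this; the obstacle is explained in Remark~\ref{limits}.

\subsection{Conventions and notations}

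The base field $k$ is finitely generated over $\Q$. Unless we say otherwise, $X$ is a smooth, proper, geometrically connected DM stack over $k$. Varieties are integral schemes, separated and of finite type, and finite \'etale covers are representable. A section is \emph{geometric} if it is in the essential image of $X(K)\to\Pi_X(K)$. Actions, homomorphisms and cocycles of profinite groups are continuous.

A variety over $\bar k$ is a $K(\pi,1)$ if its \'etale cohomology with finite locally constant coefficients is computed by its \'etale fundamental group. Its topological fundamental group is \emph{linear} if, for some embedding $\bar k\s\C$, it embeds in some $\on{GL}_N(\C)$.

We use freely the compatibility of $\Pi_X$ with base change and its description by means of fundamental groups \cite[Propositions A.19, A.23, Lemma 2.6]{bre21}. We also need the following results of \cite{bre21}.
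\begin{enumerate}
\item[(F1)] If $Y\to X$ is a geometrically connected finite \'etale cover, then $Y\simeq X\times_{\Pi_X}\Pi_Y$. In particular, if $X(K)\to\Pi_X(K)$ is an equivalence, so is $Y(K)\to\Pi_Y(K)$. Each of the following properties holds for $X$ if and only if it holds for $Y$: being printable, being fff, the section map being an equivalence over all finite extensions of $k$ (Propositions A.25, 2.1 and 3.8).
\item[(F2)] If $k'/k$ is finitely generated, $X$ is printable (resp.\ fff) if and only if $X_{k'}$ is (Theorem 6.6).
\item[(F3)] If $X$ is fff and $L/K/k$ are finitely generated, a section over $K$ which becomes geometric over $L$ is geometric (Lemma 6.5).
\item[(F4)] If $X$ is printable and $T$ is a locally noetherian, normal scheme with residue fields finitely generated over $k$, then $X(T)\to\Pi_X(T)$ is an equivalence (Theorem 9.1).
\end{enumerate}

\section{Large centralizers give uncountably many sections}

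Let $F$ be a profinite group acting on a profinite group $C$. The set $\ZZ^1(F,C)$ of cocycles identifies with the set of sections of $C\rtimes F\to F$. The group $C$ acts on it by $(c\cdot b)_\sigma=c\,b_\sigma\,\sigma(c)^{-1}$, with quotient $\HH^1(F,C)$. A cocycle $b$ defines a twisted action $\sigma*_b x=b_\sigma\sigma(x)b_\sigma^{-1}$, and conjugation by $c$ carries the action twisted by $b$ to the one twisted by $c\cdot b$.

Jaikin-Zapirain and Nikolov \cite{jn19} proved that an infinite profinite group has uncountably many conjugacy classes, and Wilson \cite{wil} proved a version of this for $p$-elements. We need an analogue for cocycles. It fails for $F=\Z_p$: if a generator acts on $C=\Z_p$ by $1+p$, then $\HH^1(F,C)$ is finite. In higher rank it follows from a count of Sylow subgroups.

\begin{proposition}\label{sylow}
Let $F$ be a free pro-$p$ group of finite rank $r\ge2$ acting on a profinite group $C$. If $\HH^1(F,C)$ is countable, the Sylow $p$-subgroups of $C$ are finite.
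\end{proposition}
\begin{proof}
The $F$-stable open normal subgroups $U\s C$ form a basis of neighbourhoods of $1$, and each $\ZZ^1(F,C/U)$ is finite. Hence $\ZZ^1(F,C)$ is a profinite set. It is a countable union of closed $C$-orbits, so by Baire's theorem some orbit has an interior point. After twisting the action by this cocycle, we may assume that the point is the trivial cocycle. This means that there is an $F$-stable open normal subgroup $U$ such that every cocycle with values in $U$ has the form $\sigma\mapsto c\,\sigma(c)^{-1}$ with $c\in C$. Such a $c$ lies in the inverse image $D\s C$ of $(C/U)^F$. The group $D$ preserves $\ZZ^1(F,U)$, so it acts transitively on it.

Let $V\s U$ be an $F$-stable open normal subgroup of $C$, and set $N=U/V$. Since $F$ is a projective profinite group, $\ZZ^1(F,U)\to\ZZ^1(F,N)$ is surjective. Thus $D/V$ acts transitively on $\ZZ^1(F,N)$, and
\begin{equation}\label{orbit}
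|\ZZ^1(F,N)|\quad\text{divides}\quad [C:U]\cdot|N|.
\end{equation}

For $b\in\ZZ^1(F,N)$, let $\nu$ be the number of Sylow $p$-subgroups of $N$ which are stable under the action twisted by $b$. By transitivity, $\nu$ does not depend on $b$. Since $F$ is pro-$p$, Sylow's theorem gives $\nu\equiv1\pmod p$. In particular there is an $F$-stable Sylow $p$-subgroup $P\s N$. Let $M$ be its normalizer in $N$. Then $P$ is stable under the action twisted by $b$ if and only if $b$ takes values in $M$.

Count the pairs formed by a cocycle and a Sylow $p$-subgroup stable under the corresponding twisted action. The group $N$ acts on these pairs, and it is transitive on the Sylow $p$-subgroups. We obtain
\begin{equation}\label{count}
\nu\cdot|\ZZ^1(F,N)|=[N:M]\cdot|\ZZ^1(F,M)|.
\end{equation}

Every fiber of $\ZZ^1(F,M)\to\ZZ^1(F,M/P)$ has exactly $|P|^r$ elements. In fact, given a section of $(M/P)\rtimes F\to F$, the inverse image in $M\rtimes F$ of its image is an extension of $F$ by $P$. This extension is a pro-$p$ group, so its sections correspond to arbitrary lifts of the $r$ free generators.

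Therefore $|P|^r$ divides $|\ZZ^1(F,M)|$. By \eqref{count} it divides $|\ZZ^1(F,N)|$, and by \eqref{orbit} we get that $|P|^{r-1}$ divides $[C:U]$. This bound is independent of $V$, hence the Sylow $p$-subgroups of $U$, and of $C$, are finite.
\end{proof}

The next lemma is the known fact that $\Q(i)$ is $p$-rational for every $p$.

\begin{lemma}\label{free}
Let $K$ be a finitely generated extension of $\Q(i)$ and $p$ a prime. Then $\Gamma_K$ has a quotient which is a free pro-$p$ group of finite rank at least $2$.
\end{lemma}
\begin{proof}
Let $E$ be a totally imaginary number field. The Galois group of its maximal pro-$p$ extension unramified outside $p$ is free of rank $1+[E:\Q]/2$ if the following two conditions hold, see \cite{mn90} or \cite[\S 10.7]{nsw}.
\begin{itemize}
\item The number of places $v\mid p$ with $\mu_p\s E_v$ is $1$ if $\mu_p\s E$, and $0$ otherwise.
\item An element of $E^*$ whose divisor is divisible by $p$, and which is a $p$-th power in $E_v$ for all $v\mid p$, is a $p$-th power in $E$.
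\end{itemize}
Take $E=\Q(i)$. The first condition holds because odd primes are unramified and there is one place over $2$. Since the class number is $1$, it is enough to check the second one for the units $\pm1,\pm i$. These are $p$-th powers if $p$ is odd. For $p=2$, we have that $-1$ is a square, while $\pm i$ are not squares in $\Q_2(i)$.

Hence $\Gamma_{\Q(i)}$ maps onto a free pro-$p$ group of rank $2$. The image of $\Gamma_K$ in it is open, and is thus free of finite rank at least $2$.
\end{proof}

\begin{corollary}\label{countable}
Let $K$ be a finitely generated extension of $\Q(i)$, and $G$ a profinite group with an action of $\Gamma_K$. If $\HH^1(\Gamma_K,G)$ is countable, all Sylow subgroups of $G^{\Gamma_K}$ are finite.
\end{corollary}
\begin{proof}
Fix $p$, let $F=\Gamma_K/R$ be as in Lemma~\ref{free}, and set $C=G^R$. The inflation map $\HH^1(F,C)\to\HH^1(\Gamma_K,G)$ is injective, because an element of $G$ which relates two cocycles trivial on $R$ is fixed by $R$. By Proposition~\ref{sylow}, the Sylow $p$-subgroups of $C\supseteq G^{\Gamma_K}$ are finite.
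\end{proof}

\section{From bijections to equivalences}

\begin{proposition}\label{aut}
If $X$ satisfies the section conjecture over every finite extension $K/k$, then $X(K)\to\Pi_X(K)$ is an equivalence for every such $K$.
\end{proposition}
\begin{proof}
Fix $x\in X(K)$. Let $A$ and $G$ be the automorphism groups of $x$ and $\pi(x)$ over $\bar k$. The first is finite, the second is profinite, and $\pi$ induces a $\Gamma_K$-equivariant homomorphism $\rho:A\to G$. We have to show that $A^{\Gamma_K}\to G^{\Gamma_K}$ is bijective.

For $L/K$ finite, $\HH^1(\Gamma_L,A)$ classifies the objects of $X(L)$ which become isomorphic to $x$ over $\bar k$, and $\HH^1(\Gamma_L,G)$ classifies all the objects of $\Pi_X(L)$. The map between these two sets is induced by $\rho$. Recall also that every finite group is a quotient of $\Gamma_L$ for arbitrarily large finite extensions $L/K$, since symmetric groups are Galois groups over every finitely generated extension of $\Q$.

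{\bf Step 1:} $\rho$ is injective. Let $a\in\ker\rho$. Choose $L/K$ finite such that $\Gamma_L$ acts trivially on $A$ and has a surjective homomorphism $\alpha$ onto $\langle a\rangle$. The class of $\alpha$ becomes trivial in $\HH^1(\Gamma_L,G)$. By the injectivity part of the conjecture, it is trivial in $\HH^1(\Gamma_L,A)$. The latter is the set of homomorphisms $\Gamma_L\to A$ up to conjugation, so $a=1$.

{\bf Step 2:} the order of a finite subgroup $B\s G^{\Gamma_K}$ divides $|A|$. Choose a $\Gamma_K$-stable open normal subgroup $U\s G$ with $B\cap U=1$. Choose $L/K$ finite such that $\Gamma_L$ acts trivially on $A$ and on $G/U$, and has a surjective homomorphism $\psi$ onto $B$. Then $\psi$ is a cocycle with values in $G$, and by the surjectivity part of the conjecture it corresponds to $\pi(y)$ for some $y\in X(L)$.

Over the fixed field of $\ker\psi$, the sections $\pi(y)$ and $\pi(x)$ are isomorphic. By injectivity, so are $y$ and $x$. Hence $y$ is the twist of $x$ by a homomorphism $\alpha:\Gamma_L\to A$, and $\rho\circ\alpha$ is cohomologous to $\psi$. Modulo $U$ these two cocycles are conjugate homomorphisms. Comparing their images, we see that $B$ is a subquotient of $A$.

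{\bf Step 3:} conclusion. Suppose first that $i\in K$ and that $\Gamma_K$ acts trivially on $A$. Since $K$ is countable and $X$ is of finite type, $X(K)$ has countably many isomorphism classes. Hence $\HH^1(\Gamma_K,G)$ is countable, and the Sylow subgroups of $G^{\Gamma_K}$ are finite by Corollary~\ref{countable}. By Step 2 their orders divide $|A|$, so $G^{\Gamma_K}$ is finite of order dividing $|A|$. By Step 1, $A\to G^{\Gamma_K}$ is bijective.

In general, this gives an equivariant isomorphism $A\simeq G^{\Gamma_L}$ for a large finite Galois extension $L/K$, and we take $\Gamma_K$-invariants.
\end{proof}

\begin{theorem}\label{main}
If $X$ satisfies the section conjecture over every finite extension $K/k$, then $X(K)\to\Pi_X(K)$ is an equivalence for every such $K$, and $X$ is fff.
\end{theorem}
\begin{proof}
By Proposition~\ref{aut}, it remains to prove that $X$ is fff.

{\bf Reduction to algebraic spaces.} Write $\Pi_X=\varprojlim\Phi_j$ with $\Phi_j$ finite \'etale gerbes. The relative inertia $I_{X/\Phi_j}\to X$ is finite and unramified, so its unit section is open. The image $Z_j\s X$ of the complement of the unit section is thus closed. The $Z_j$ form a decreasing filtered family, which stabilizes since $X$ is noetherian. No point of $X(\bar k)$ lies in all of them, because its finite automorphism group injects in that of its image in $\Pi_X$. Hence some $Z_j$ is empty, that is, $X\to\Phi_j$ is representable.

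By (F2), we may replace $k$ with a finite extension. We may then assume that $\Phi_j$ has a rational point and that some connected component $Y$ of $X\times_{\Phi_j}\spec k$ is geometrically connected. This $Y$ is an algebraic space, finite \'etale over $X$. By (F1), we may replace $X$ with $Y$.

{\bf Specialization.} Let $K/k$ be finitely generated and $x,y\in X(K)$. Extend them to morphisms $T\to X$, where $T$ is a smooth variety with function field $K$. The sheaf $I=\uisom(\pi(x),\pi(y))$ is a projective limit of finite \'etale $T$-schemes, so $I(K)=I(T)$ by normality. Suppose that this set is not empty. Then $x$ and $y$ agree at every closed point of $T$, and hence $x=y$. Moreover, since $T$ is connected, $I(T)$ injects in $I(k(t))$ for a closed point $t$, and $I(k(t))$ has one element. Thus $X(K)\to\Pi_X(K)$ is fully faithful.
\end{proof}

The injectivity part of the conjecture alone does not imply full faithfulness.

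\begin{example}\label{enriques}
Let $A$ be an abelian variety of dimension $5$ and $E$ an Enriques surface. Let $X\s A\times E$ be the intersection of five general hyperplane sections. The pairs of distinct points of $A\times E$ with the same image in $A$ form a variety of dimension $9$, and containing a given pair imposes $10$ conditions on the hyperplanes. Hence $X\to A$ is injective on geometric points. By the Mordell--Weil theorem, the section map of $X$ is injective over every finitely generated field. On the other hand, $\pi_1(X_{\bar k})\simeq\hz^{10}\times\Z/2$ by the Lefschetz theorem, and the factor $\Z/2$ centralizes every section.
\end{example}

\section{The section conjecture is a geometric property}

Say that $X$ satisfies \SC{n} if it satisfies the section conjecture over every finitely generated extension of $k$ of transcendence degree at most $n$. By Theorem~\ref{main}, the section map is then an equivalence over all these fields. By (F1), it follows that \SC{n} is inherited by geometrically connected finite \'etale covers.

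\begin{lemma}\label{descent}
Let $k'/k$ be finitely generated of transcendence degree $n$. If $X$ satisfies the section conjecture over every finite extension of $k'$, then $X$ is fff and satisfies \SC{n}.
\end{lemma}
\begin{proof}
By Theorem~\ref{main} the stack $X_{k'}$ is fff, and by (F2) so is $X$. A finitely generated extension $K/k$ of transcendence degree at most $n$ embeds over $k$ in a finite extension of $k'$. Every section over $K$ becomes geometric there, and is thus geometric by (F3).
\end{proof}

\begin{theorem}\label{geom}
The stack $X$ satisfies the section conjecture over every finitely generated extension of $k$ if and only if it is printable. If $k\s\C$, this property depends only on $X_\C$.

If $k'/k$ is finite and $Y\to X_{k'}$ is a finite \'etale cover, geometrically connected over $k'$, then $X/k$ satisfies \SC{0} if and only if $Y/k'$ does.
\end{theorem}
\begin{proof}
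The first assertion follows from Theorem~\ref{main}. The second follows from (F2), since an isomorphism over $\C$ is defined over a finitely generated subfield. For the last one, Lemma~\ref{descent} allows us to assume $k'=k$, and we apply Theorem~\ref{main} and (F1).
\end{proof}

We record some geometric consequences of the conjecture, which we need in order to work with Hom schemes.

\begin{lemma}\label{proj}
Suppose that $X$ is fff.
\begin{enumerate}[(i)]
\item If $X$ is an algebraic space, a non-constant morphism $C\to X_\Omega$ from a smooth projective curve over an algebraically closed field $\Omega$ has infinite image on \'etale fundamental groups. In particular, $X$ contains no rational curves.
\item If $X$ is an algebraic space, it is a projective variety, and every rational map from a smooth variety to $X$ is a morphism.
\item In general, after a finite extension of $k$, the stack $X$ has a finite \'etale cover by a geometrically connected projective variety.
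\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the image is finite, we may assume that it is trivial by passing to an \'etale cover of $C$. Descend $C$, the morphism, and two points of $C$ with distinct images to a finitely generated field. The two images define isomorphic sections, a contradiction.

(ii) A smooth, proper algebraic space in characteristic $0$ without rational curves is projective. This is due to Shokurov and Birkar--Cascini--Hacon--McKernan, see \cite[Corollary 1.2]{vp}. The assertion about rational maps also follows from the absence of rational curves \cite[Corollary 1.5]{km98}.

(iii) By \cite[Proposition 5.1]{bre21}, or by the proof of Theorem~\ref{main}, there is such a cover by an algebraic space. It is fff by (F1), and we apply (ii).
\end{proof}

\begin{lemma}\label{noab}
If $X$ is a variety satisfying \SC{0}, every morphism $h:A\to X_\Omega$ from an abelian variety over an algebraically closed field $\Omega$ is constant.
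\end{lemma}
\begin{proof}
By spreading out and specializing, we may assume that $A$ and $h$ are defined over a finite extension $K/k$. Rational points on abelian varieties are potentially dense, so we may assume that $A(K)$ is Zariski dense.

Let $G=\pi_1(X_{\bar k},h(0))$. Kummer theory and $h$ give a map $A(K)\otimes\hz\to\HH^1(\Gamma_K,G)$. Its composition with the map to $\HH^1(\Gamma_K,G/U)$ is locally constant for every stable open normal subgroup $U$. By compactness, two classes which agree modulo every $U$ are equal, so the fibers are closed. There are countably many of them, hence one is of non-empty interior and contains a coset $a+nA(K)$ with $a\in A(K)$ and $n>0$. By the injectivity part of the conjecture, $h$ is constant on this Zariski dense set.
\end{proof}

\section{Sections are unramified}

For curves, a section over a function field extends to a model by a weight argument, see \cite[\S 3]{bre19}. For an arbitrary fundamental group, we use the conjecture itself together with the Chevalley--Weil argument.

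\begin{lemma}\label{unram}
Let $X$ be a variety and $\kappa/k$ a finitely generated extension. Assume that all sections of $X$ over finite extensions of $\kappa$ are geometric. Then every homomorphism $s:\Gamma_{\kappa((u))}\to\pi_1(X)$ over $\Gamma_k$ is trivial on the inertia subgroup.
\end{lemma}
\begin{proof}
Write $\Gamma_{\kappa((u))}=\hz(1)\rtimes\Gamma_\kappa$. Suppose that the inertia has image of order $m>1$ in a finite quotient $q:\pi_1(X)\to Q$. After a finite extension of $\kappa$, we may assume that $\mu_m\s\kappa$ and $qs(\Gamma_\kappa)=1$.

For $a\in\kappa^*$, let $c_a:\Gamma_\kappa\to\hz(1)$ be a Kummer cocycle of $a$. Then $\sigma\mapsto s(c_a(\sigma)\sigma)$ is a section over $\kappa$, which by hypothesis comes from a point $x_a\in X(\kappa)$. The fiber at $x_a$ of the $Q$-torsor defined by $q$ has splitting field $\kappa(a^{1/m})$.

Spread out $X_\kappa$ to a proper scheme over a normal domain $\Lambda$, finitely generated over $\Z$ and with fraction field $\kappa$, in such a way that the $Q$-torsor extends. This does not involve $a$. By the valuative criterion, $\kappa(a^{1/m})$ is unramified at every prime of height one of $\Lambda$. This is false if $a$ is a uniformizer at one of these primes.
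\end{proof}

\begin{corollary}\label{extend}
Let $X$ be a variety satisfying \SC{m}, and $S$ a smooth variety over $k$.
\begin{enumerate}[(i)]
\item If $\dim S\le m+1$, every section over $k(S)$ extends to a morphism $S\to\Pi_X$.
\item If $\dim S\le m$, every morphism $S\to\Pi_X$ is isomorphic to $\pi\circ f$ for a unique $f:S\to X$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may replace $k$ with its algebraic closure in $k(S)$. In (i), the homomorphism $\Gamma_{k(S)}\to\pi_1(X)$ kills the inertia at every prime divisor by Lemma~\ref{unram}, so it factors through $\pi_1(S)$ by purity. In (ii), the hypothesis gives a unique rational map $f$, which is a morphism by Lemma~\ref{proj}. The isomorphism at the generic point extends to $S$ by normality.
\end{proof}

\begin{corollary}\label{surj}
Let $X$ be a variety all of whose sections over finite extensions of $k$ are geometric. Then all these sections have trivial centralizer.
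\end{corollary}
\begin{proof}
Let $s$ be a section over $K$. Centralizers grow with the field, so we may assume $i\in K$. By Corollary~\ref{countable}, a non-trivial centralizer contains an element $z$ of prime order $p$. Enlarge $K$ so that it contains $\mu_p$. Then $\Gamma_{K((u))}$ has a quotient $\Z/p\times\Gamma_K$, and $(j,\sigma)\mapsto z^js(\sigma)$ contradicts Lemma~\ref{unram}.
\end{proof}

\section{Two variables are enough}

Our plan is to restrict a section to the fibers of a family of curves, and then to glue the resulting morphisms. Passing from curves to the total space by means of parameter spaces is a familiar technique, see for instance \cite{ghms}. Since $k$ is countable, it is essential to bound the degrees.

We work in the following setting. The variety $X$ satisfies \SC{m} with $m\ge1$, and $H$ is an ample line bundle on it. The morphism $C\to B$ is a smooth, projective family of geometrically connected curves with a section $e:B\to C$, and $B$ is a smooth, geometrically connected variety of dimension $m$. Finally, we are given a morphism $s:C\to\Pi_X$.

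By Corollary~\ref{extend}, $s\circ e$ comes from a morphism $x:B\to X$. In the same way, for every closed point $b\in B$, the restriction of $s$ to the fiber $C_b$ comes from a morphism $f_b:C_b\to X$. By injectivity, $f_b(e(b))=x(b)$. Write $d(b)$ for the degree of $f_b^*H$ over $k(b)$.

\begin{proposition}\label{glue}
If the degrees $d(b)$ are bounded, then $s$ is geometric over $k(C)$.
\end{proposition}
\begin{proof}
Let $d$ be a bound. Let $\mathcal H\to B$ be the scheme which parametrizes the morphisms from the fibers of $C\to B$ to $X$ that have degree at most $d$ and send $e$ to $x$. It is of finite type, and each $f_b$ defines a closed point $w_b\in\mathcal H$ over $b$, with residue field $k(b)$.

Some irreducible component of the closure of $\{w_b\}$ dominates $B$, and the points $w_b$ lying on it are dense in it. Let $W$ be the smooth locus of this component, taken with its reduced structure, and fix a point $w=w_b\in W$. On the smooth variety $C_W=C\times_BW$ we have the universal morphism $g:C_W\to X$ and the pullback $s_W$ of $s$. Consider
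\[I=\uisom(\pi\circ g,s_W)\to C_W,\]
which is a projective limit of finite \'etale covers.

The restriction of $I$ to $e(W)$ has a section, because there $g$ is the pullback of $x$. The restriction of $I$ to the fiber $C_w$ has a section, because there $g=f_b$. These two sections agree at $e(w)$, since $\pi(x(b))$ has no non-trivial automorphisms over $k(b)$ by Theorem~\ref{main}.

Choose a geometric point $\bar w$ over $w$. The common value of the two sections is a point of the fiber of $I$ at $e(\bar w)$, and it is fixed by $\pi_1(C_{\bar w})$ and by $e_*\pi_1(W)$. These two groups generate $\pi_1(C_W)$, by the exact sequence
\[\pi_1(C_{\bar w})\to\pi_1(C_W)\to\pi_1(W)\to1\]
of \cite[Expos\'e X, Corollaire 1.4]{sga1}. Hence $I$ has a global section, and $s$ becomes geometric over $k(C_W)$. This is a finitely generated extension of $k(C)$, so we conclude by (F3).
\end{proof}

\begin{lemma}\label{bound}
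The degrees $d(b)$ are bounded in each of the following cases:
\begin{enumerate}[(i)]
\item $m\ge2$;
\item $X_{\bar k}$ has a finite morphism to a projective $K(\pi,1)$ variety $Z$;
\item the topological fundamental group of $X_{\bar k}$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any two closed points of $B$ lie in the image of a smooth, irreducible curve $B'\to B$. The pullback $C_{B'}$ is a smooth surface, so by Corollary~\ref{extend} the pullback of $s$ comes from a morphism $f:C_{B'}\to X$. By uniqueness, the restriction of $f$ to a closed fiber is a base change of the corresponding $f_b$. The degree of $f^*H$ is constant on the fibers of $C_{B'}\to B'$, hence $d(b)$ is constant.

(ii) Boundedness can be checked with any ample line bundle on $X_{\bar k}$, so we may take $H$ to be the pullback of an ample line bundle on $Z$. For every $n$, the class $c_1(H)\in\HH^2(X_{\bar k},\mu_n)$ then comes from a class in $\HH^2(\pi_1(X_{\bar k}),\mu_n)$. Pull the latter back along the homomorphism $\pi_1(C_{\bar k})\to\pi_1(X_{\bar k})$ induced by $s$. We obtain a class in $\HH^2(C_{\bar k},\mu_n)$, whose restriction to a geometric fiber over $b$ is $c_1(f_b^*H)$. The second direct image of $\mu_n$ along $C\to B$ is the constant sheaf $\Z/n$, so $d(b)$ modulo $n$ does not depend on $b$. Since $n$ is arbitrary, $d(b)$ is constant.

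(iii) A complex local system on a projective variety is \emph{large} if its pullback to the normalization of every positive-dimensional subvariety has infinite monodromy. By Lemma~\ref{proj}(i), a faithful representation gives a large local system on $X_\C$. Brunebarbe \cite{bru} proved the strong Green--Griffiths--Lang conjecture for projective varieties with a large local system. In particular, such a variety contains no entire curves if it receives no non-constant rational map from an abelian variety. This applies to $X_\C$ by Lemmas \ref{proj} and \ref{noab}, so $X_\C$ is Kobayashi hyperbolic by Brody's theorem. By \cite[Theorem 2.1]{dem97}, there is $\varepsilon>0$ such that $2g(C')-2\ge\varepsilon\deg f^*H$ for every non-constant morphism $f:C'\to X_\C$ from a smooth projective curve. The curves $C_b$ all have the same genus, so $d(b)$ is bounded.
\end{proof}

The following is the argument of \cite[\S 4]{bre19}, which builds on \cite{sai16}.

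\begin{lemma}\label{alb}
Let $X$ be a variety with a finite morphism $a:X\to A$ to an abelian variety. If $X$ satisfies \SC{0}, it satisfies \SC{1}.
\end{lemma}
\begin{proof}
Let $s$ be a section over the function field of a smooth projective curve $T$. By (F3) we may take finite extensions of $k$, and assume that $T$ is geometrically connected with a rational point $t_0$. By Corollary~\ref{extend}, $s$ extends to $T$. For each closed point $t$, let $f(t)\in X(k(t))$ be the point which induces $s_t$. After a translation, $a(f(t_0))=0$.

Let $J$ be the Jacobian of $T$. The image of $s$ in $\Pi_A(T)$ is trivial at $t_0$, so it is given by a Galois equivariant homomorphism between the Tate modules of $J$ and $A$. By Faltings' theorem \cite[Chapter VI]{fw}, this is an element $\psi\in\on{Hom}(J,A)\otimes\hz$. For every $t$ we have $\psi(t-t_0)=a(f(t))$ in $A(k(t))\otimes\hz$.

Choose $L/k$ finite and $t_1,\dots,t_r\in T(L)$ such that the classes $t_j-t_0$ generate a Zariski dense subgroup of $J$. Evaluation at these classes is an injection $\on{Hom}(J,A)\to A(L)^r$. It remains injective after tensoring with the flat module $\hz/\Z$. Since the values of $\psi$ lie in $A(L)$, we get $\psi\in\on{Hom}(J,A)$. Thus there is a morphism $T\to A$ which sends each $t$ to $a(f(t))$.

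The scheme $D=T\times_AX$ is finite over $T$. The sheaf of isomorphisms between the pullbacks of $\pi$ and $s$ to $D$ is a projective limit of finite $T$-schemes $I_j$, and each $I_j$ has a $k(t)$-point over every closed point $t$. We claim that $I_j\to T$ has a generic section. Otherwise, all the reduced components of $I_j$ dominating $T$ have degree greater than $1$. Choose a finite morphism $T\to\mathbb P^1$. By Hilbert's irreducibility theorem, there are infinitely many points of $\mathbb P^1(k)$ over which the fibers of $T$ and of these components are spectra of fields. Almost all the corresponding points $t$ do not lift to $I_j(k(t))$, a contradiction.

The sets of generic sections of the $I_j$ are finite and non-empty, so their limit is non-empty. An element of the limit gives a point of $X(k(T))$ which induces $s$.
\end{proof}

\begin{theorem}\label{two}
Let $k'/k$ be finitely generated of transcendence degree $n$, and assume that $X$ satisfies the section conjecture over every finite extension of $k'$. If $n\ge2$, then $X$ is printable. The same holds if $X_{\bar k}$ has a finite \'etale cover by a variety $Y$ and either
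\begin{enumerate}[(a)]
\item $n\ge1$, and $Y$ has a finite morphism to a projective $K(\pi,1)$ variety or has linear topological fundamental group, or
\item $Y$ has a finite morphism to an abelian variety.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{descent}, $X$ is fff and satisfies \SC{n}. By (F1) and (F2), we may replace $k$ with a finite extension and $X$ with a finite \'etale cover. Using Lemma~\ref{proj}, we may thus assume that $X$ is a projective variety, and that $X_{\bar k}=Y$ in cases (a) and (b). In case (b), we may also assume that the morphism to an abelian variety is defined over $k$. We show that \SC{m} implies \SC{m+1} for all $m\ge n$.

Let $K/k$ be finitely generated of transcendence degree $m+1$, and $s\in\Pi_X(K)$. Write $K$ as the function field of a curve over a subfield $k_1\supseteq k$ of transcendence degree $m$. In case (b), apply Lemma~\ref{alb} over $k_1$.

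In the other cases $m\ge1$. By (F3) we may pass to finite extensions, and assume that $K$ is the function field of a smooth, projective, geometrically connected curve over $k_1$ with a rational point. We may also assume that $k$ is algebraically closed in $k_1$. Spread out the curve and the point to a family $C\to B$ with a section, where $k(B)=k_1$. By Corollary~\ref{extend}, $s$ extends to $C$. The degrees $d(b)$ are bounded by Lemma~\ref{bound}, and $s$ is geometric by Proposition~\ref{glue}.
\end{proof}

\begin{remark}\label{limits}
The second variable is used only in Lemma~\ref{bound}(i). By Lemma~\ref{noab} and the proof of Lemma~\ref{bound}(iii), one variable would be enough for every $X$ under Lang's conjecture that a projective variety receiving no non-constant map from an abelian variety is hyperbolic. Removing the last variable is a different problem. Over a number field, \SC{0} only provides a Galois equivariant map $T(\bar k)\to X(\bar k)$ from the points of a curve, and our argument shows that this map is algebraic only in the situation of Lemma~\ref{alb}.
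\end{remark}

\section{The hom conjecture for seminormal schemes}

Recall that a scheme $T$ is \emph{seminormal} if it is reduced and has the following property: every universal homeomorphism $S\to T$, with $S$ reduced and with trivial residue field extensions, is an isomorphism \cite{swa80}. Every scheme has a seminormalization $T^{\rm sn}\to T$, which is a universal homeomorphism with trivial residue field extensions. We say that $T$ has \emph{finite normalization} if the normalization $\bar T$ of $T_{\rm red}$ is finite over $T$. For locally noetherian schemes with this property, $T^{\rm sn}$ is finite over $T$ and its formation commutes with \'etale base change \cite{gt80}.

\begin{lemma}\label{section}
Let $T$ be a locally noetherian, seminormal scheme with finite normalization, and $P\to T$ a separated morphism of schemes. Assume that $\bar T\to T$ lifts to $P$, and that $P_t(L)$ has exactly one element for every $t\in T$ and every finite extension $L/k(t)$. Then $P\to T$ has exactly one section.
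\end{lemma}
\begin{proof}
The lift $\bar T\to P$ is finite, since $P$ is separated over $T$. Let $S\s P$ be its image, with the reduced structure. Since $\bar T\to S$ is surjective, $S\to T$ is surjective and universally closed, and its residue field extensions are finite. By the hypothesis on the fibers, there is only one point of $S$ over each $t$, and its residue field is $k(t)$. Thus $S\to T$ is a universal homeomorphism with trivial residue field extensions, hence an isomorphism. Two sections agree at every point, so they coincide because $T$ is reduced and $P\to T$ is separated.
\end{proof}

\begin{theorem}\label{semi}
Let $X$ be printable. Let $T$ be a locally noetherian $k$-scheme with finite normalization and with residue fields finitely generated over $k$. If $T$ is seminormal, then $X(T)\to\Pi_X(T)$ is an equivalence. Conversely, if $\dim X>0$ and $X(T')\to\Pi_X(T')$ is an equivalence for every \'etale $T'\to T$, then $T$ is seminormal.
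\end{theorem}
\begin{proof}
{\bf Seminormality is sufficient.} Fix $T\to\Pi_X$ and set $P=X\times_{\Pi_X}T$. We have to show that the groupoid of sections of $P\to T$ is equivalent to a point. By Lemma~\ref{proj}, there are a finite extension $k'/k$ and a finite \'etale cover $Y\to X_{k'}$ with $Y$ a geometrically connected projective variety. The scheme $T_1=T\times_{\Pi_X}\Pi_{Y/k'}$ is finite, \'etale and surjective over $T$. By (F1),
\[P\times_TT_1\simeq Y\times_{\Pi_{Y/k'}}T_1.\]
This is affine over $Y\times_{k'}T_1$, so it is a separated $T_1$-scheme.

By printability, its fibers satisfy the hypothesis of Lemma~\ref{section}. By (F4), the normalization of $T_1$ lifts to it. Hence $P$ has exactly one section over $T_1$. The same argument applies to all the fiber powers of $T_1$ over $T$, and we conclude by \'etale descent.

{\bf Seminormality is necessary.} Let $T'\to T$ be \'etale. By topological invariance of the \'etale site, $\Pi_X(T')\to\Pi_X(T'^{\,\rm sn})$ is an equivalence. The hypothesis and the first part then show that $X(T')\to X(T'^{\,\rm sn})$ is an equivalence.

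Let $(R,\mathfrak m)$ be the strict henselization of $T$ at a point, and $(R',\mathfrak m')$ that of $T^{\rm sn}$ at the same point. They have the same algebraically closed residue field $\Omega$. Passing to the limit, $X(R)\to X(R')$ is an equivalence. Choose $x\in X(\Omega)$ and \'etale coordinates on an \'etale chart at $x$. These identify the lifts of $x$ to $R$ with a torsor under $\mathfrak m^{\oplus\dim X}$, and likewise for $R'$. Since $\dim X>0$, the map $\mathfrak m\to\mathfrak m'$ is bijective. Hence $R=R'$, and $T=T^{\rm sn}$.
\end{proof}

\end{document}
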